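\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sE{{\cal E}}
\newcommand\sH{{\cal H}}
\newcommand\sM{{\cal M}}
\newcommand\sO{{\cal O}}
\newcommand\sA{{\cal A}}
\newcommand\sC{{\cal C}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Nm{{\rm Nm}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Rational connectedness and total degeneration of abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
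\maketitle

\vspace*{-0.5in}\section*{Introduction}

A rationally connected manifold has no holomorphic forms of positive degree, yet it may be fibered in abelian
varieties. This is one of the ways in which a nef anticanonical bundle can fail to be big: the nef reduction
$f: X \to B$ of $-K_X$ then has tori as general fibers. Since the 1-forms of the fibers do not survive on $X$, the tori
have to degenerate. We ask how far.

\medskip
{\it Let $f: X \to B$ be an abelian fibration with $X$ rationally connected. Does $f$ degenerate totally, i.e.\ is there
a prime divisor over $B$ along which the N\'eron model has no abelian part?}
\medskip

The question is not a named conjecture and we know no printed statement of it, but the familiar examples all point to
a positive answer. A rational elliptic surface has a fiber consisting of rational curves, and total degeneration passes
to products. If a torus quotient $A/G$ is rationally connected, the situation studied by Koll\'ar and Larsen
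\cite{KL09}, then $\chi(\sO_{A/G}) = 1$ forces an element of $G$ without invariant 1-forms. Simply connected manifolds
with an abelian fibration that does not degenerate totally are known, for instance Schoen's fiber products
\cite{Sc88}, but these have $K_X = 0$ and $\chi(\sO_X) = 0$.

We show that the answer is negative, even if $-K_X$ is generated by global sections, and we determine the order of
magnitude of the failure. Let $a(f)$ be the smallest dimension of the abelian part of a degeneration, so that total
degeneration means $a(f) = 0$. There are three main tools:
\begin{itemize}
\item the holomorphic Lefschetz formula;
\item the Hitchin map for twisted Higgs bundles of rank two;
\item the structure theorem for manifolds with semipositive Ricci curvature.
\end{itemize}

The first tool gives the positive part. If the fibers have dimension $g$, the base has dimension $b$ and
$\chi(\sO_X) \ne 0$, then $a(f) \leq \min(g,b) - 1$ (Theorem \ref{upper}). So total degeneration holds over curves, for
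elliptic fibrations, and hence whenever $\dim X \leq 3$.

The main result is Theorem \ref{main}. {\it For every $a \geq 1$ there is a rationally connected projective manifold $X$ of
dimension $6a+2$ with an abelian fibration $f: X \to \bP_{3a+1}$ such that $-K_X = f^*\sO(1)$ and $a(f) \geq a$.} Every
component of every fiber of $f$ has irregularity at least $a$, and every fiber has Euler number $0$. Consequently all
Chern numbers $c_1^jc_{n-j}$ of $X$ vanish, where $n = \dim X$, although $\chi(\sO_X) = 1$. In dimension three this is
impossible, since $c_1c_2 = 24$. Together the two theorems place the largest value of $a(f)$ over bases of dimension $b$
between $\lfloor (b-1)/3 \rfloor$ and $b-1$ (Corollary \ref{growth}). We do not determine the exact value, and the
question stays open for $4 \leq \dim X \leq 7$.

The construction rests on the work of Hitchin \cite{Hi87}, Beauville--Narasimhan--Ramanan \cite{BNR89} and Nitsure
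\cite{Ni91}. The study of singular Hitchin fibers through the abelian and affine parts of a Prym group is due to Ng\^o
\cite{Ng10}; for rank two see also \cite{GO13}. That an abelian part persists away from the nilpotent cone is implicit
there. The difficulty is to pass to a {\it compact} manifold which keeps this property and is rationally connected. The
usual compactification by a $\bC^*$-quotient \cite{Ha98} is of no use, because its isotropy at infinity acts on the Prym
varieties by $-1$ and produces a total degeneration. Instead we delete the nilpotent cone and remove the isotropy by a
base change given by quadrics. The anticanonical bundle stays positive on the base exactly in the range of (\ref{setup}).

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

We work over $\bC$. An {\it abelian fibration} is a surjective morphism $f: X \to B$ with connected fibers from a
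projective manifold to a normal projective variety of dimension $b \geq 1$, whose general fiber $F$ is an abelian variety
of dimension $g \geq 1$. The generic fiber is a torsor under an abelian variety $A$ over $K = \bC(B)$. A {\it place} of
$K$ is the valuation given by a prime divisor on a smooth birational model of $B$.

\begin{definition} For a place $v$ let $a(v)$ be the dimension of the maximal abelian quotient of the identity
component of the special fiber of the N\'eron model of $A$ at $v$. We call it the abelian rank and put
$a(f) = \min_v a(v)$. We say that $f$ degenerates totally if $a(f) = 0$.
\end{definition}

The number $a(f)$ depends only on the generic fiber. The abelian rank is invariant under isogeny and additive in
products. Let $T_v$ be the local monodromy at $v$ on $H^1(F,\bQ)$. The torsion points of $A$ fixed by inertia are those of
the special fiber of the N\'eron model \cite[Lemma 2]{ST68}, hence
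\begin{equation} \label{inv}
2a(v) \leq \dim \ker (T_v - 1).
\end{equation}

\begin{lemma} \label{jac}
Let $R \supset \bC$ be a discrete valuation ring and $\sC \to {\rm Spec}\, R$ a flat projective curve with smooth,
geometrically connected generic fiber and reduced special fiber. Then the abelian rank of the Jacobian of the generic
fiber is at least the sum of the geometric genera of the components of the geometric special fiber.
\end{lemma}

\proof The surface $\sC$ is normal. Let $\sC'$ be a desingularization. Its special fiber contains the strict
transforms of the given components with multiplicity one. By \cite[9.5, Theorem 4]{BLR90}, $\Pic^0_{\sC'/R}$ is the
identity component of the N\'eron model. By \cite[9.2]{BLR90}, the abelian part of its geometric special fiber is the
product of the Jacobians of the normalized components.
\qed

We recall the structure theorem of \cite{CDP15}. If $-K_X$ is hermitian semipositive, then the universal cover of $X$
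is $\bC^q \times Y \times Z$, where $Y$ is compact and simply connected with trivial canonical bundle and $Z$ is
rationally connected. Moreover some finite \'etale cover of $X$ has irregularity $q$.

\begin{proposition} \label{crit}
Let $f: X \to B$ be an abelian fibration with $-K_X = f^*H$ and $H$ ample. If all finite \'etale covers of $X$ have
irregularity $0$, then $X$ is rationally connected.
\end{proposition}

\proof We have $q = 0$, hence a finite \'etale cover $Y \times Z \to X$. The pull-back of $H$ to $Y \times \{z\}$ is
trivial, so $Y \times \{z\}$ is mapped into a fiber of $f$. For general $z$ this fiber is a torus. A holomorphic map from
a compact simply connected manifold to a torus is constant. Thus $Y$ is a point and $Z$ dominates $X$.
\qed

\section{How far the fibers must degenerate}

\begin{theorem} \label{upper}
Let $f: X \to B$ be an abelian fibration with $\chi(\sO_X) \ne 0$. Then
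$$ a(f) \leq \min(g,b) - 1. $$
\end{theorem}

\proof (1) Let $B_0 \subset B$ be a smooth open set over which $f$ is smooth. Let $B_0' \to B_0$ be a connected \'etale
Galois cover, with group $G$, which trivializes $R^1f_*(\bZ/3)$. Choose $G$-equivariant smooth projective
compactifications $B'$ of $B_0'$ and $X'$ of $X \times_B B_0'$ such that $B' \setminus B_0'$ has simple normal crossings
and $f': X' \to B'$ is a morphism. The local monodromies along the boundary are quasi-unipotent and trivial modulo $3$,
hence unipotent.

Let $\sH$ be the canonical extension of $R^1f'_*\bC \otimes \sO_{B_0'}$. The Hodge filtration and a polarization coming
from $X$ give an equivariant sequence of vector bundles
$$ 0 \to E^* \to \sH \to E \to 0, \qquad {\rm rk}\, E = g. $$
By \cite[Theorem 2.6]{Ko86}, $R^if'_*\sO_{X'}$ is the last Hodge quotient of the canonical extension of $R^if'_*\bC$.
In the unipotent case canonical extensions commute with exterior powers. Hence $R^if'_*\sO_{X'} = \bigwedge^i E$. This
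identification is the natural one over $B_0'$, so it is equivariant. The quotient $X'/G$ has rational singularities and
is birational to $X$. The Leray spectral sequence therefore gives
\begin{equation} \label{chi}
\chi(\sO_X) = \frac{1}{|G|} \sum_{\sigma \in G} \sum_{i,j} (-1)^{i+j} \,
{\rm tr}\Big(\sigma \,\Big|\, H^j\big(B', \textstyle\bigwedge^i E\big)\Big).
\end{equation}

(2) By the holomorphic Lefschetz formula \cite{AS68}, the term of $\sigma$ is a sum of integrals over the components $Z$
of the fixed locus of $\sigma$ in $B'$. Let $E_1 \subset E|Z$ be the subbundle on which $\sigma$ acts trivially, with rank
$r$ and Chern roots $x_1, \ldots, x_r$. The integrand over $Z$ contains the factor $\prod_k (1 - e^{x_k})$, so the
integral vanishes if $r > \dim Z$. Since $\chi(\sO_X) \ne 0$, there is a pair $(\sigma,Z)$ with
$$ r \leq \dim Z. $$

(3) Suppose that $\sigma$ has order $d > 1$, so that $r \leq b-1$. We claim that some place $v$ has $a(v) \leq r$.

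Fix $z \in Z$, a primitive $d$-th root of unity $\zeta$, and local parameters $t_k$ at $z$ with
$\sigma^*t_k = \zeta^{n_k}t_k$ and $n_k > 0$. Let $w$ be the monomial valuation with weights $n_k$. It is divisorial and
$\sigma$-invariant. Its residue field is generated by Laurent monomials of weight $0$, and these are fixed by $\sigma$.
Choose a smooth $\sigma$-equivariant model over $B'$ on which $w$ is a prime divisor $D$. Then $\sigma$ fixes $D$
pointwise. Through a general point of $D$ there is thus an invariant transversal disc $\Delta$ on which $\sigma$ acts as a
rotation of order $d$. The center of $\Delta$ is mapped to $z$ and the punctured disc $\Delta^*$ into $B_0'$.

The map $\Delta^* \to B_0$ factors through $\Delta^*/\langle\sigma\rangle$. Let $T$ be the monodromy over this quotient.
The pull-back of $\sH$ to $\Delta$ is again the canonical extension. Hence a generator of $\langle\sigma\rangle$ acts on
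$\sH_z$ with the same eigenvalues as $T$. So the eigenvalue $1$ of $T$ has multiplicity $2r$. Let $v$ be the place of $K$
below $w$. Then $T$ is conjugate to a power of $T_v$, and (\ref{inv}) gives $a(v) \leq r$.

(4) Next we show $a(f) \leq g-1$. Otherwise all $T_v$ are trivial by (\ref{inv}). The polarized variation of Hodge
structure $R^1f_*\bZ$ then extends to a normal crossing compactification of $B_0$ \cite[4.11]{Sch73}, so $A$ extends to a
projective abelian scheme $\sA$ there. The right hand side of (\ref{chi}) depends only on the variation, whence
$\chi(\sO_X) = \chi(\sO_\sA)$. But multiplication by $2$ is an \'etale cover $\sA \to \sA$ of degree $4^g$, so
$\chi(\sO_\sA) = 0$, a contradiction.

Finally, if $\sigma \ne 1$ in (2), then (3) gives $a(f) \leq b-1$. If $\sigma = 1$, then $g = r \leq b$, and the same
bound follows from (4).
\qed

\begin{corollary} An abelian fibration on a rationally connected manifold degenerates totally if the base or the
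general fiber is a curve. In particular this holds in dimension at most $3$.
\end{corollary}

\section{Prym fibrations I: the anticanonical bundle}

\begin{setup} \label{setup} {\rm Fix a smooth projective curve $C$ of genus $\gamma \geq 2$, a line bundle $M$ of degree
$m \geq 2\gamma - 1$ and a line bundle $\Lambda$ of degree $1$. Put
$$ S = H^0(C,M^2), \qquad N = \dim S = 2m+1-\gamma, \qquad g = m+\gamma-1. $$
Since $N-1-g = m+1-2\gamma \geq 0$, we can fix an integer $b$ with
$$ g \leq b \leq N-1. $$
A {\it pair} $(V,\Phi)$ consists of a rank 2 bundle $V$ on $C$ with $\det V \simeq \Lambda$ and a trace free map
$\Phi: V \to V \otimes M$. It is {\it stable} if all $\Phi$-invariant line subbundles have degree $\leq 0$. By
\cite{Ni91} the stable pairs have a quasi-projective moduli space $\sM$, and the Hitchin map
$$ h: \sM \to S, \qquad (V,\Phi) \mapsto -\det \Phi $$
is proper. The group $\bC^*$ acts on $\sM$ by scaling $\Phi$, and $h$ is homogeneous of degree $2$.}
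\end{setup}

For $0 \ne s \in S$ let $\pi: C_s \to C$ be the double cover $y^2 = s$ in the total space of $M$. It is reduced, and it
is irreducible unless $s$ is the square of a section of $M$. A pair with $h = s$ is a module over $\sO_{C_s}$, with $y$
acting as $\Phi$. A line bundle $\eta$ on $C_s$ has $\det \pi_*\eta = \Nm(\eta) \otimes M^{-1}$.

If $s$ has only simple zeros, then $h^{-1}(s)$ is a torsor under the Prym variety of $\pi$ \cite{BNR89}. The kernel of
the norm is connected here because $\pi$ is ramified, and it has dimension $g$.

We need two closed cones in $S$. The first, $S_1$, consists of the sections with a multiple zero. The second, $S_2$,
consists of the sections with a zero of order at least $3$ and the squares of sections of $M$. As
$2m-3 \geq 2\gamma-1$, vanishing to order $k \leq 3$ at a given point imposes $k$ independent conditions. The squares
form a set of dimension $m+1-\gamma = N-m$. Hence
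$$ {\rm codim}\, S_1 \geq 1, \qquad {\rm codim}\, S_2 \geq 2. $$

Let $\tau$ denote the standard representation of $\bC^*$.

\begin{lemma} \label{det}
The space $\sM$ is smooth of pure dimension $3m$, and equivariantly
$$ \det T_\sM \simeq \sO_\sM \otimes \tau^e, \qquad e = 3(m+1-\gamma). $$
\end{lemma}

\proof The deformations of $(V,\Phi)$ are governed by the hypercohomology of
$$ [\Phi, \cdot\,]: {\rm End}_0 V \to {\rm End}_0 V \otimes M, $$
see \cite{BR94}. The group ${\mathbb H}^0$ vanishes because stable pairs are simple. The group ${\mathbb H}^2$ is dual to
the space of trace free maps $V \to V \otimes K_C \otimes M^{-1}$ commuting with $\Phi$. These are morphisms from a stable
pair to one of smaller slope, so they vanish. Thus $\sM$ is smooth of dimension
$\chi({\rm End}_0V \otimes M) - \chi({\rm End}_0V) = 3m$.

The automorphisms of a stable pair are scalars. So the bundles ${\rm End}_0V$ glue to a $\bC^*$-equivariant bundle $\sE$
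on $C \times \sM$. Its determinant is equivariantly trivial, because the adjoint representation of ${\rm PGL}_2$ has
determinant $1$. The universal complex is $\sE \to \sE \otimes M \otimes \tau$. Let $p: C \times \sM \to \sM$ be the
projection. Since $\chi({\rm End}_0V \otimes M) = e$, we get
$$ \det T_\sM = \det Rp_*(\sE \otimes M) \otimes (\det Rp_*\sE)^{-1} \otimes \tau^e. $$
Twisting by a point $x \in C$ changes $\det Rp_*$ by the restriction of $\det \sE$ to $\{x\} \times \sM$, which is
trivial. Writing $M$ as a divisor, we see that the first two factors cancel.
\qed

Let $W = \bC^{b+1}$ with the scaling action, and put
$$ P = \big(\sM \times (W \setminus 0)\big)/\bC^*. $$
This is a Zariski locally trivial bundle over $\bP_b$ with fiber $\sM$. It is quasi-projective, since a linearized ample
line bundle on $\sM$ descends to a relatively ample one. The representation $\tau$ descends to the pull-back $\sO_P(1)$
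of $\sO_{\bP_b}(1)$.

Let $\kappa: W \to S$ be a map given by $N$ quadratic forms. Then $(x,w) \mapsto h(x) - \kappa(w)$ is a section of
$S \otimes \sO_P(2)$. Let $Y \subset P$ be its zero scheme. The fiber of $Y$ over $[w] \in \bP_b$ is $h^{-1}(\kappa(w))$.

\begin{proposition} \label{constr}
For general $\kappa$ the following holds.
\begin{enumerate}
\item $\kappa(w) \ne 0$ for $w \ne 0$, and $\kappa^{-1}(S_i)$ has codimension at least $i$ in $W$ for $i = 1,2$.
\item $Y$ is smooth and projective, and exactly one connected component $X$ of $Y$ dominates $\bP_b$.
\item The projection $f: X \to \bP_b$ is an abelian fibration of relative dimension $g$, and
$$ -K_X = f^*\sO(b+1-g). $$
\end{enumerate}
\end{proposition}

\proof Since $N \geq b+1$, the general quadrics have no common zero in $\bP_b$. For fixed $w \ne 0$ the map
$\kappa \mapsto \kappa(w)$ is linear and surjective. A dimension count now gives (1).

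For the same reason the incidence variety of all $(\kappa,y)$ with $y \in Y$ is an affine bundle over $P$. By generic
smoothness $Y$ is smooth of codimension $N$ in $P$. It is proper over $\bP_b$ because $h$ is proper. By (1) its general
fiber is a torsor under a Prym variety of dimension $g$. This proves (2) and the first part of (3).

Lemma \ref{det} gives $-K_P = \sO_P(e+b+1)$. By adjunction $-K_X = f^*\sO(e+b+1-2N)$, and
$e - 2N = 1-m-\gamma = -g$.
\qed

As $b \geq g$, the bundle $-K_X$ is generated by global sections, and a curve is $K_X$-trivial if and only if $f$
contracts it. So $f$ is the nef reduction of $-K_X$.

{\it From now on $f: X \to \bP_b$ is the fibration of Proposition \ref{constr}.}

\section{Prym fibrations II: rational connectedness}

\begin{lemma} \label{sections}
If $\kappa(w) \notin S_2$, then $f$ has a holomorphic section near $[w]$.
\end{lemma}

\proof Put $s = \kappa(w)$. Write $\Lambda \otimes M = \sO_C(\sum n_ix_i)$ with $s(x_i) \ne 0$ for all $i$. For $s'$ near
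$s$ choose points $x_i(s') \in C_{s'}$ over $x_i$, depending holomorphically on $s'$. The direct image of
$\sO(\sum n_ix_i(s'))$ is a pair with determinant $\Lambda$. It has no invariant line subbundle since $C_{s'}$ is
irreducible, so it is stable. This is a local section of $h$ and yields a local section of $Y \to \bP_b$. The component
of $Y$ containing it dominates $\bP_b$, hence is $X$.
\qed

\begin{lemma} \label{nofix}
For a general fiber $F$, no nonzero class in $H^1(F,\bC)$ is invariant under monodromy.
\end{lemma}

\proof Otherwise there is a nonzero real invariant class. The first cohomology of the Prym variety is the anti-invariant
part $H^1(C_s)^-$. Pulling back to $W$, we obtain a nonzero real flat section $\alpha$ of the local system
$H^1(C_{\kappa(w)})^-$ over a dense Zariski open set. It extends to $W_1 = W \setminus \kappa^{-1}(S_1)$, where this
local system is defined.

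The anti-invariant holomorphic 1-forms on a smooth $C_s$ are the forms $\omega/y$ with
$\omega \in H^0(C,K_C \otimes M)$. Fix $\omega$ and consider the holomorphic function
$$ \varphi(w) = \int_{C_{\kappa(w)}} \alpha \wedge \frac{\omega}{y} $$
on $W_1$. The map $y \mapsto \lambda y$ identifies $C_{\kappa(w)}$ with $C_{\kappa(\lambda w)}$. It depends continuously
on $\lambda$ and therefore preserves $\alpha$. Hence
\begin{equation} \label{hom}
\varphi(\lambda w) = \lambda^{-1}\varphi(w).
\end{equation}

Outside $\kappa^{-1}(S_2)$ the curves $C_{\kappa(w)}$ have at most nodes, and $\omega/y$ is a section of the relative
dualizing sheaf. The periods of such a section grow at most logarithmically towards the singular curves. Since $\varphi$ is
single valued, it extends holomorphically to $W \setminus \kappa^{-1}(S_2)$. By (\ref{constr})(1) and Hartogs' theorem it
extends to $W$. An entire function satisfying (\ref{hom}) is zero.

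So $\alpha$ is orthogonal to all anti-invariant holomorphic forms. Being real, it is orthogonal to their conjugates too.
Thus $\alpha = 0$, a contradiction.
\qed

\begin{proposition} \label{rc}
The manifold $X$ is rationally connected.
\end{proposition}

\proof Let $\hat X \to X$ be a connected finite \'etale cover. By (\ref{crit}) it suffices to show $q(\hat X) = 0$.

(1) Let $\hat X \to \hat B \to \bP_b$ be the Stein factorization. We claim that $\hat B = \bP_b$. Let $U \subset \bP_b$ be
a ball over which $f$ has a section. Since $f^{-1}(U)$ is connected, every connected component of its preimage in $\hat X$
covers it and therefore contains a lift of the section. So every connected component of the preimage of $U$ in $\hat B$ has
a section over $U$. Being normal and finite over $U$, it is isomorphic to $U$. By (\ref{sections}) the map
$\hat B \to \bP_b$ is thus \'etale outside a set of codimension at least $2$. The complement of such a set is simply
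connected, and the claim follows.

(2) The general fiber $\hat F$ of $\hat X \to \bP_b$ is therefore a connected \'etale cover of the torus $F$, so
$H^1(\hat F,\bC) = H^1(F,\bC)$. By (\ref{nofix}) the restriction $H^1(\hat X,\bC) \to H^1(\hat F,\bC)$ is zero. Hence the
Albanese map of $\hat X$ contracts $\hat F$ and factors rationally through $\bP_b$. So it is constant.
\qed

\section{Prym fibrations III: the singular fibers}

Let $s \ne 0$ and let $\nu: \tilde C_s \to C_s$ be the normalization. Then $\tilde C_s$ is a connected double cover of $C$
or the disjoint union of two copies of $C$. By the Hurwitz formula, in both cases
\begin{equation} \label{hurwitz}
\dim \Pic^0(\tilde C_s) \geq 2\gamma - 1.
\end{equation}
This holds over every algebraically closed extension of $\bC$.

\begin{proposition} \label{rank}
We have $a(f) \geq \gamma - 1$.
\end{proposition}

\proof Let $v$ be a place with valuation ring $R$. Represent the generic point of $\bP_b$ by a vector $w \in R^{b+1}$ with
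nonzero reduction. By (\ref{constr})(1), $s = \kappa(w) \in S \otimes R$ has nonzero reduction as well. The equation
$y^2 = s$ therefore defines a curve over $R$ to which (\ref{jac}) applies. By (\ref{hurwitz}) the Jacobian $J$ of its
generic fiber has abelian rank at least $2\gamma-1$. The generic fiber of $f$ is a torsor under the Prym variety $A$ of
this curve, and $J$ is isogenous to $\Pic^0(C)_K \times A$. The first factor has abelian rank $\gamma$. Hence
$a(v) \geq \gamma-1$.
\qed

The abelian part is also visible on the fibers of $f$ themselves.

\begin{proposition} \label{fibers}
Let $F_0$ be any fiber of $f$, with its reduced structure.
\begin{enumerate}
\item A desingularization of an irreducible component of $F_0$ has Albanese image of dimension at least $\gamma-1$.
\item The topological Euler number of $F_0$ is $0$.
\end{enumerate}
\end{proposition}

\proof The fiber $F_0$ is a connected component of $h^{-1}(s)$ for some $s \ne 0$.

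(A) Let $G_s$ be the identity component of the kernel of $\Nm: \Pic^0(C_s) \to \Pic^0(C)$. Here $\Pic^0$ denotes the line
bundles of degree $0$ on each component. We check that $G_s$ acts on $h^{-1}(s)$ by tensor product over $\sO_{C_s}$.

Every line bundle on $C_s$ is given by a divisor supported where $\pi$ is \'etale. Twisting a pair by such a point $x$
means allowing a simple pole at $\pi(x)$ in the eigendirection belonging to $x$. So twisting by $\eta$ multiplies
$\det V$ by $\Nm(\eta)$. Invariant line subbundles exist only if $s = u^2$ with $u \in H^0(M)$, and then they are the
kernels of $\Phi \pm u$. Their degrees change by the degrees of $\eta$ on the two components of $C_s$, i.e.\ not at all.
Thus $G_s$ preserves the determinant and stability. Being connected, it preserves $F_0$ and each of its irreducible
components.

(B) The map $\nu^*: \Pic^0(C_s) \to \Pic^0(\tilde C_s)$ is surjective and compatible with norms. So it maps $G_s$ onto the
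identity component $Q_s$ of the kernel of the norm on $\Pic^0(\tilde C_s)$. By (\ref{hurwitz}), $Q_s$ is an abelian
variety of dimension at least $\gamma-1$.

To a pair in $F_0$ we attach its eigenline bundle
$$ \ell(V,\Phi) = \ker \big( (\pi\nu)^*\Phi - y \big) \in \Pic(\tilde C_s). $$
The description of the twist in (A) shows that
\begin{equation} \label{equi}
\ell\big(\eta \cdot (V,\Phi)\big) = \ell(V,\Phi) \otimes \nu^*\eta.
\end{equation}
By generic flatness, $\ell$ is a morphism on a dense open subset of each component of $F_0$. By (\ref{equi}) the closure
of its image contains a translate of $Q_s$. This proves (1).

(C) Let $p$ be a prime which does not divide the number of components of the kernel of $G_s \to Q_s$. Then this kernel is
$p$-divisible, so a point of order $p$ in $Q_s$ lifts to a point $\eta$ of order $p$ in $G_s$. By (\ref{equi}) the group
generated by $\eta$ acts freely on $F_0$. Hence almost every prime divides the Euler number of $F_0$, which proves (2).
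\qed

\begin{theorem} \label{main}
Let $\gamma \geq 2$, $m \geq 2\gamma-1$, $g = m+\gamma-1$ and $g \leq b \leq 2m-\gamma$. Then there exist a rationally
connected projective manifold $X$ of dimension $n = g+b$ and an abelian fibration $f: X \to \bP_b$ with the following
properties.
\begin{enumerate}
\item $-K_X = f^*\sO(b+1-g)$.
\item $a(f) \geq \gamma-1$; in particular $f$ does not degenerate totally.
\item The desingularization of each component of each fiber has irregularity at least $\gamma-1$, and each fiber has
Euler number $0$.
\item $c_1(X)^j \cdot c_{n-j}(X) = 0$ for $0 \leq j \leq n$.
\end{enumerate}
\end{theorem}

\proof By (\ref{constr}), (\ref{rc}), (\ref{rank}) and (\ref{fibers}), only (4) remains. Let $H = c_1(f^*\sO(1))$. For
$0 \leq j \leq b$ let $X_j$ be the preimage of a general linear subspace of codimension $j$. It is smooth, and its Euler
number vanishes because this is so for all fibers. By adjunction
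$$ 0 = \int_X c(T_X) \Big( \frac{H}{1+H} \Big)^j = H^j \cdot c_{n-j} + \sum_{i>j} \lambda_{ij}\, H^i \cdot c_{n-i} $$
with integers $\lambda_{ij}$. As $H^i = 0$ for $i > b$, descending induction gives $H^j \cdot c_{n-j} = 0$ for all $j$.
Now use (1).
\qed

\begin{example} {\rm Take $\gamma = a+1$ and $m = 2a+1$. Then $g = b = 3a+1$ and $-K_X = f^*\sO(1)$. These are the
manifolds of the introduction. The smallest is an eightfold, fibered over $\bP_4$ in Prym varieties of double covers of a
fixed curve of genus $2$ branched in six points.}
\end{example}

\begin{corollary} \label{growth}
Let $a_b$ be the maximum of $a(f)$ over all abelian fibrations with rationally connected total space and base of
dimension $b$. Then
$$ \Big\lfloor \frac{b-1}{3} \Big\rfloor \leq a_b \leq b-1. $$
The same bounds hold if we admit only nef reductions of globally generated anticanonical bundles.
\end{corollary}

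\proof The upper bound is (\ref{upper}). For $b \leq 3$ the lower bound is $0$, and the product of a rational elliptic
surface having a section with $\bP_{b-1}$ is an example. For $b \geq 4$ put $\gamma = \lfloor (b+2)/3 \rfloor$. Apply
(\ref{main}) with $m = 2\gamma-1$ if $b = 3\gamma-2$, and with $m = 2\gamma$ if $b = 3\gamma-1$ or $3\gamma$.
\qed

\end{document}
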